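\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hypoA}{Hypothesis (A)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\dotV}{\overset{\bullet}{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Wz}{W_0^{1,p(x)}(\Omega)}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The D\'{\i}az--Saa Inequality for the $p(x)$-Laplacian\\
           from a Single Tangent Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the variable exponent D\'{\i}az--Saa inequality
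of Tak\'a\v{c} and Giacomoni and of their convexity theorem. One tangent
plane to the energy density and Bernoulli's inequality yield both results,
under weaker hypotheses, together with all cases of equality. Two examples
show that the equality statements in the original formulation need
additional assumptions, which we supply.
\end{abstract}

\noindent
{\bf Keywords:} $p(x)$-Laplacian; D\'{\i}az--Saa inequality;
Picone inequality; hidden convexity; comparison principle

\smallskip\noindent
{\bf 2020 Mathematics Subject Classification:}
Primary 35J62, 35J92; Secondary 35A02, 35B51

\section{Introduction}
\label{s:Intro}

The subject of this note is the inequality
\begin{equation}
\label{e:DS-intro}
  \int_\Omega\left(
  -\frac{\operatorname{div}\ba(x,\nabla w_1)}{w_1^{r-1}}
  +\frac{\operatorname{div}\ba(x,\nabla w_2)}{w_2^{r-1}}
  \right)(w_1^r-w_2^r)\dx\geq 0
\end{equation}
for positive functions $w_1,w_2\in\Wz$ with bounded ratios $w_1/w_2$ and
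$w_2/w_1$. Here $\ba=\frac1{p(x)}\,\partial_\xi A$, the density $A(x,\xi)$
is convex and $p(x)$-homogeneous in $\xi$, and $r$ is a constant with
$1\leq r\leq p(x)$. The choice $A=|\xi|^{p(x)}$ gives the $p(x)$-Laplacian.
For this density and $p(x)\equiv r$, the inequality is due to
{\sc J.~I.\ D\'{\i}az} and {\sc J.~E.\ Saa} \cite{DS}, following
{\sc H.\ Br\'ezis} and {\sc L.\ Oswald} \cite{BO} for $r=2$.
The variable exponent case is the main result of
{\sc P.\ Tak\'a\v{c}} and {\sc J.\ Giacomoni}
\cite[Theorems 2.2 and 2.4]{TG}, along with the convexity of the functional
\begin{equation}
\label{e:W}
  \mathcal{W}_A(v)\eqdef
  \int_\Omega\frac{r}{p(x)}\,A\bigl(x,\nabla(v^{1/r})\bigr)\dx
\end{equation}
on positive functions $v$.

The proof in \cite{TG} starts from the root $\mathfrak{N}=A^{r/p(x)}$,
which is assumed to be strictly convex. It deduces the convexity of
$\mathcal{W}_A$ and then differentiates $\mathcal{W}_A$ along a slightly
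prolonged segment. The shortest earlier proof that we know is that of
{\sc R.\ Arora}, {\sc J.\ Giacomoni}, and {\sc G.\ Warnault}
\cite[\S2]{AGW}. They symmetrize the pointwise Picone inequality
\begin{equation}
\label{e:Picone}
  \ba(x,\nabla u)\cdot\nabla\left(\frac{w^r-u^r}{u^{r-1}}\right)
  \leq\frac{r}{p(x)}\,\bigl[A(x,\nabla w)-A(x,\nabla u)\bigr],
\end{equation}
obtained for constant $p$ by {\sc L.\ Brasco} and {\sc G.\ Franzina}
\cite[Proposition 2.9 and Remark 2.10]{BF}; the case $A=|\xi|^p$, $r=p$,
is in {\sc W.\ Allegretto} and {\sc Y.~X.\ Huang} \cite{AH}.
Both \cite{BF} and \cite{AGW} reach \eqref{e:Picone} in four steps:
\begin{itemize}
\item[(1)] prove that $A^{1/p}$ is subadditive, so that $\mathfrak{N}$
  is convex;
\item[(2)] write the tangent plane inequality for $\mathfrak{N}$ at the
  point $(w/u)\nabla u$;
\item[(3)] convert $\partial_\xi\mathfrak{N}$ back to $\partial_\xi A$,
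  by a formula that is singular where $\nabla u=0$;
\item[(4)] apply Young's inequality.
\end{itemize}
For the case of equality, \cite{AGW} appeals to a separate convexity
argument.

We observe that the root is not needed if the point of contact is moved to
\begin{equation}
\label{e:contact}
  (w/u)^{(r-1)/(p-1)}\,\nabla u .
\end{equation}
The tangent plane to $A$ itself at this point already has the slope
required in \eqref{e:Picone}, and Bernoulli's inequality adjusts its
constant term. Thus steps (1) and (3) disappear, and the argument becomes
the single computation \eqref{e:chain} below. The cases of equality are
read off from the same computation.

Inequality \eqref{e:Picone} is not new, and neither is the fact that it
implies \eqref{e:DS-intro} and convexity; see \cite[\S2.2]{AGW} and
\cite[\S3.2]{BF}. For $r=p$ our computation reduces to that of \cite{BF},
which {\sc S.\ Mosconi} \cite[Lemma 5.1]{Mo} extended to subgradients.
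The concave power to which we apply Bernoulli's inequality also occurs in
\cite[Proposition 2.3]{BF}, where it is combined with Legendre--Fenchel
duality to prove the convexity of generalized kinetic energies.
For $A=|\xi|^p$ with constant $p$, cases of equality are discussed in
\cite{BT,BPZ}. Our contribution is the direct derivation from
\eqref{e:contact} and the equality criterion that it gives for a variable
exponent.

This criterion calls for a correction. It is stated in \cite{TG} that
equality forces $w_2/w_1$ to be constant, and forces $w_1=w_2$ if
$p(x)\not\equiv r$; the latter statement is repeated in
\cite[Theorem 1.2]{AGW}. \emph{Both statements are false as printed in
\cite{TG}} (Example~\ref{ex:counter}). The first needs slightly more than
positivity almost everywhere. The second also needs $\nabla w_1$ not to
vanish identically on the set where $p(x)>r$.

In Section~\ref{s:Main} we prove both inequalities in full generality,
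characterize equality with no additional assumption, and deduce the
corrected statements. Section~\ref{s:Appl} records the consequences for
uniqueness and comparison.

\section{Main Results and Their Proofs}
\label{s:Main}

Let $\Omega\subset\RR^N$ be a bounded domain, $N\geq1$; no smoothness of
$\partial\Omega$ is required. Let $p\colon\Omega\to(1,\infty)$ be
continuous and let $r$ be a constant, with
\[
  1<\inf_\Omega p\leq\sup_\Omega p<\infty
  \quad\mbox{ and }\quad 1\leq r\leq\inf_\Omega p .
\]
We write $\Wz$ for the closure of $C_{\mathrm{c}}^\infty(\Omega)$ in
$W^{1,p(x)}(\Omega)$. (Taking instead the closure of the compactly
supported Sobolev functions, as in \cite{DHHR}, changes nothing below.)
Put
\begin{gather*}
  P\eqdef\{w\in\Wz\colon w>0\mbox{ a.e.\ in }\Omega\},\qquad
  \dotV\eqdef\{w^r\colon w\in P\},\\
  \Omega_+\eqdef\{x\in\Omega\colon p(x)>r\}.
\end{gather*}

\begin{definition}
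\label{def:sim}
For $u,w\in P$ we write $u\sim w$ if
\[
  \frac{\nabla u}{u}=\frac{\nabla w}{w}\ \mbox{ a.e.\ in }\Omega
  \qquad\mbox{and}\qquad
  \nabla u=\nabla w\ \mbox{ a.e.\ in }\Omega_+ .
\]
\end{definition}

This is an equivalence relation. If $p(x)>r$ a.e., in particular if $r=1$,
it just means $u=w$, since a function in $\Wz$ with zero gradient vanishes.

\begin{hypoA}
The function $A\colon\Omega\times\RR^N\to[0,\infty)$ is measurable in $x$
and strictly convex in $\xi$. There is a constant $C$ such that, for all
$x\in\Omega$, $\xi\in\RR^N$, and $\lambda>0$,
\[
  A(x,\lambda\xi)=\lambda^{p(x)}A(x,\xi)
  \quad\mbox{ and }\quad A(x,\xi)\leq C|\xi|^{p(x)} .
\]
\end{hypoA}

\begin{theorem}[Convexity]
\label{thm:convex}
Under Hypothesis {\rm (A)}, the set $\dotV$ is a convex cone, and
\begin{equation}
\label{e:convex}
  \mathcal{W}_A\bigl((1-\theta)w_1^r+\theta w_2^r\bigr)
  \leq(1-\theta)\,\mathcal{W}_A(w_1^r)+\theta\,\mathcal{W}_A(w_2^r)
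\end{equation}
for all $w_1,w_2\in P$ and $\theta\in(0,1)$.
Equality holds if and only if $w_1\sim w_2$.
\end{theorem}

\begin{remark}
\label{rem:prelim}
(i) The hypotheses of \cite{TG} imply (A). There $A$ is homogeneous and
continuous on $\overline\Omega\times\RR^N$, which gives the upper bound.
Also, $A=\mathfrak{N}^{p(x)/r}$ is a strictly increasing convex function of
the strictly convex function $\mathfrak{N}$, so it is strictly convex.

(ii) We use the chain rule in the following standard form.
If $F\in C^1(\RR^2\setminus\{0\})$ is positively $1$-homogeneous and
$w_1,w_2\in P$, then $F(w_1,w_2)\in\Wz$, with the usual formula for the
gradient. Indeed, take a smooth $\chi$ that equals $0$ near $0$ and $1$ on
$[1,\infty)$. The functions $\chi(k|z|)F(z)$ are $C^1$ on $\RR^2$, vanish
at $0$, and have gradients bounded uniformly in $k$. Apply the ordinary
chain rule to them and let $k\to\infty$, using dominated convergence.
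\end{remark}

For $u,w\in P$ we define, at almost every point,
\[
  D(u,w)\eqdef r\,t^{r-1}\nabla w-\bigl(1+(r-1)t^r\bigr)\nabla u ,
  \qquad t=w/u .
\]
This is the formal gradient of $(w^r-u^r)/u^{r-1}$.
The next lemma is \eqref{e:Picone} with its case of equality.

\begin{lemma}
\label{lem:key}
Assume {\rm (A)} and let $u,w\in P$. For almost every $x$, let
$p(x)\,\ba$ be any subgradient of $A(x,\cdot)$ at $\nabla u(x)$. Then
\begin{equation}
\label{e:key}
  A(x,\nabla w)\geq A(x,\nabla u)+\frac{p(x)}{r}\;\ba\cdot D(u,w)
  \quad\mbox{ a.e.\ in }\Omega .
\end{equation}
Equality holds a.e.\ if and only if $u\sim w$.
\end{lemma}

\begin{proof}
Fix $x$, omit it from the notation, and put $\xi=\nabla u$,
$\eta=\nabla w$, $t=w/u$. Euler's identity $\ba\cdot\xi=A(\xi)$ holds
because $\lambda\mapsto\lambda^pA(\xi)-p\lambda\,\ba\cdot\xi$ has a minimum
at $\lambda=1$. Set
\[
  s=t^{(r-1)/(p-1)},\qquad \kappa=\frac{p\,(r-1)}{r\,(p-1)}\in[0,1],
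\]
so that $s^{p-1}=t^{r-1}$ and $s^p=(t^r)^\kappa$. The subgradient
inequality and Bernoulli's inequality $y^\kappa\leq1+\kappa(y-1)$ give
\begin{equation}
\label{e:chain}
\begin{aligned}
  A(\eta)=s^pA(\eta/s)
  &\geq s^p\bigl[A(\xi)+p\,\ba\cdot(\eta/s-\xi)\bigr]\\
  &= p\,t^{r-1}\,\ba\cdot\eta-(p-1)\,(t^r)^\kappa A(\xi)\\
  &\geq p\,t^{r-1}\,\ba\cdot\eta
     -(p-1)\bigl[1+\kappa(t^r-1)\bigr]A(\xi).
\end{aligned}
\end{equation}
Since $(p-1)[1+\kappa(t^r-1)]=\frac pr\bigl(1+(r-1)t^r\bigr)-1$,
this is \eqref{e:key}.

By strict convexity, the first inequality in \eqref{e:chain} is strict
unless $\eta=s\xi$, and $A(\xi)>0$ unless $\xi=0$. Hence equality means
\[
\begin{array}{lll}
  \eta=t\xi & \mbox{ if } r=p & (\kappa=1,\ s=t),\\
  \eta=t\xi=\xi & \mbox{ if } 1<r<p
     & (0<\kappa<1,\mbox{ so }t=1\mbox{ or }\xi=0),\\
  \eta=\xi & \mbox{ if } r=1 & (\kappa=0,\ s=1).
\end{array}
\]
For $r>1$, these conditions hold a.e.\ exactly when $u\sim w$.
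For $r=1$ they hold a.e.\ exactly when $u=w$, which again is $u\sim w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Put $\theta_1=1-\theta$, $\theta_2=\theta$,
$u=(\theta_1w_1^r+\theta_2w_2^r)^{1/r}$, and $t_i=w_i/u$.
By the chain rule, $u\in P$, so the cone $\dotV$ is convex, and
\[
  \sum_i\theta_it_i^r=1,\qquad
  \sum_i\theta_it_i^{r-1}\nabla w_i=\nabla u,
  \qquad\mbox{whence}\qquad \sum_i\theta_iD(u,w_i)=0 .
\]
Average \eqref{e:key} for the pairs $(u,w_i)$, with the weights $\theta_i$
and the same $\ba$. The terms with $\ba$ cancel at each point, leaving
$A(x,\nabla u)\leq\sum_i\theta_iA(x,\nabla w_i)$.
Multiply by $r/p(x)$ and integrate to get \eqref{e:convex}.

Equality holds exactly when $u\sim w_1$ and $u\sim w_2$, which implies
$w_1\sim w_2$. Conversely, let $w_1\sim w_2$ and $g=\nabla w_i/w_i$.
Then $\nabla u=ug$, and a.e.\ in $\Omega_+$ either $g=0$ or $w_1=w_2=u$.
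So $u\sim w_1$ and $u\sim w_2$.
\end{proof}

Our second theorem is \eqref{e:DS-intro}, in the weak form by which it is
defined in \cite[Remark 2.5]{TG}.

\begin{theorem}[The {\sc D\'{\i}az} and {\sc Saa} inequality]
\label{thm:DS}
Assume {\rm (A)}, let $A(x,\cdot)$ be differentiable for every $x$, and put
$\ba(x,\xi)=\frac1{p(x)}\,\partial_\xi A(x,\xi)$.
If $w_1,w_2\in P$ and $w_1/w_2$, $w_2/w_1\in L^\infty(\Omega)$, then
\begin{equation}
\label{e:DS}
  \int_\Omega\ba(x,\nabla w_1)\cdot
     \nabla\left(\frac{w_1^r-w_2^r}{w_1^{r-1}}\right)\dx
  \;\geq\;
  \int_\Omega\ba(x,\nabla w_2)\cdot
     \nabla\left(\frac{w_1^r-w_2^r}{w_2^{r-1}}\right)\dx .
\end{equation}
Equality holds if and only if $w_1\sim w_2$.
\end{theorem}

\begin{remark}
\label{rem:DS}
The pair $(w_1,w_2)$ takes its values in a sector
$K^{-1}\leq z_2/z_1\leq K$ of the positive quadrant. After a cutoff in the
angle, Remark~\ref{rem:prelim}(ii) shows that the two quotients in
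\eqref{e:DS} belong to $\Wz$, with gradients $-D(w_1,w_2)$ and
$D(w_2,w_1)$. Both integrals are finite, because the tangent plane
inequality $p\,\ba(x,\xi)\cdot\zeta\leq A(x,\zeta)+(p-1)A(x,\xi)$, applied
to $\pm\zeta$, gives
$|\ba(x,\xi)\cdot\zeta|\leq C(|\xi|^{p(x)}+|\zeta|^{p(x)})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:DS}]
Add \eqref{e:key} for the pairs $(w_1,w_2)$ and $(w_2,w_1)$.
The terms with $A$ cancel, leaving
\[
  -\ba(x,\nabla w_1)\cdot D(w_1,w_2)\geq\ba(x,\nabla w_2)\cdot D(w_2,w_1),
\]
with equality a.e.\ if and only if $w_1\sim w_2$. Integrate over $\Omega$.
\end{proof}

Both main theorems are now proved. It remains to compare the relation
$w_1\sim w_2$ with the conclusions drawn from equality in \cite{TG}.
Call $w\in P$ \emph{nodeless} if, on almost every line parallel to a
coordinate axis, its locally absolutely continuous representative has no
zero in $\Omega$. This holds whenever $w$ is locally bounded away from zero,
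for instance when $w$ is continuous and positive at every point of $\Omega$.

\begin{cor}[Cases of equality]
\label{cor:eq}
Suppose that equality holds in \eqref{e:convex} or in \eqref{e:DS}.
\begin{itemize}
\item[{\rm (a)}] If $w_1$ is nodeless, then $w_2=c\,w_1$ for a constant
  $c>0$.
\item[{\rm (b)}] If $w_1$ is nodeless and $\nabla w_1\neq0$ on a subset
  of $\Omega_+$ of positive measure, then $w_2=w_1$.
\item[{\rm (c)}] If $p(x)>r$ a.e.\ in $\Omega$, then $w_2=w_1$, with no
  further condition on $w_1$.
\end{itemize}
Conversely, if $\nabla w_1=0$ a.e.\ in $\Omega_+$, then $w_2=c\,w_1$ gives
equality for every $c>0$.
\end{cor}

\begin{proof}
We have $w_1\sim w_2$. Let $w_1$ be nodeless. On almost every line parallel
to an axis, $w_2/w_1$ is locally absolutely continuous in $\Omega$ with
derivative zero. So the bounded function $\arctan(w_2/w_1)$ has zero
distributional gradient. As $\Omega$ is connected, (a) follows.
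Next, $w_1\sim c\,w_1$ holds if and only if $(c-1)\nabla w_1=0$ a.e.\ in
$\Omega_+$. This gives (b) and the converse. Part (c) was noted after
Definition~\ref{def:sim}.
\end{proof}

\begin{remark}
In the terminology of \cite{TG}, part (a) says that $\mathcal{W}_A$ is
\emph{ray-strictly convex} on the $r$-th powers of nodeless functions.
By (b), it is strictly convex there if, for example, $\Omega$ is a
Lipschitz domain, $p\in C(\overline\Omega)$, and $p(x_0)>r$ at one point
$x_0\in\partial\Omega$. Indeed, take a ball $B$ centered at $x_0$ with
$B\cap\Omega\subset\Omega_+$. If $\nabla w_1$ vanished a.e.\ in $\Omega_+$,
the extension of $w_1$ by zero would be constant in $B$. But it is positive
a.e.\ in $B\cap\Omega$ and zero in $B\setminus\Omega$, and both sets have
positive measure.
\end{remark}

The conditions on $w_1$ in (a) and (b) do not appear in \cite{TG}.
Neither can be dropped.

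\begin{example}
\label{ex:counter}
Take $N=1$, $r=2$, and $A(x,\xi)=|\xi|^{p(x)}$, so that
$\mathfrak{N}=\xi^2$. All hypotheses of \cite[Theorems 2.2 and 2.4]{TG}
hold in the following two cases.

(a) Let $\Omega=(0,2\pi)$, $p\equiv2$, and $w_1=|\sin x|$. Let $w_2=w_1$ on
$(0,\pi)$ and $w_2=2w_1$ on $(\pi,2\pi)$. Then $w_1,w_2\in P$, both ratios
are bounded, and $w_1\sim w_2$. So equality holds in \eqref{e:convex} and
\eqref{e:DS}, although $w_2/w_1$ is not constant.

(b) Let $\Omega=(-1-\frac\pi2,\,1+\frac\pi2)$. Choose
$p\in C^\infty(\overline\Omega)$ with $p>2$ for $|x|<1$ and $p=2$ elsewhere,
and put
\[
  w(x)=\begin{cases}
    1 & \mbox{if } |x|\leq1,\\
    \cos(|x|-1) & \mbox{if } |x|>1.
  \end{cases}
\]
Then $w\in C^1(\overline\Omega)$ is positive in $\Omega$, vanishes on
$\partial\Omega$, and has $w'=0$ in $\Omega_+=(-1,1)$. Hence the pair
$(w,2w)$ gives equality in \eqref{e:convex} and \eqref{e:DS}, although
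$p\not\equiv r$. One can also see directly that $\mathcal{W}_A$ is not
strictly convex: $\mathcal{W}_A(\lambda w^2)=\lambda\pi/2$ for all
$\lambda>0$.
\end{example}

\section{Applications to Differential Equations}
\label{s:Appl}

In this section $A$ and $\ba$ are as in Theorem~\ref{thm:DS}, and
$u_1,u_2\in P$ satisfy $u_1/u_2$, $u_2/u_1\in L^\infty(\Omega)$.
Equations are tested with functions in $\Wz$, and differential inequalities
with nonnegative ones.

The uniqueness argument of \cite[\S3]{TG} for strictly subhomogeneous
reaction terms is not affected by Example~\ref{ex:counter}, since it uses
only inequality \eqref{e:DS}. Namely, let $u_1$ and $u_2$ solve
$-\operatorname{div}\ba(x,\nabla u)=f(x,u)$, where $f(x,s)/s^{r-1}$ is
strictly decreasing in $s>0$. Then \eqref{e:DS} reads
\[
  \int_\Omega\left(\frac{f(x,u_1)}{u_1^{r-1}}
  -\frac{f(x,u_2)}{u_2^{r-1}}\right)(u_1^r-u_2^r)\dx\geq0 .
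\]
The integrand is negative wherever $u_1\neq u_2$, so $u_1=u_2$.

The comparison principles \cite[Theorems 2.6 and 2.8]{TG} do rely on strict
convexity, and they need more than $p(x)\not\equiv r$.
In Example~\ref{ex:counter}(b), both $u_1=2w$ and $u_2=w$ solve
$-\Delta_{p(x)}u=f(x)\,u$, where $f$ is the indicator function of
$\{|x|>1\}$, and yet $u_1>u_2$. Here $f$ vanishes on $\Omega_+$.
The next theorem excludes this.

\begin{theorem}[Weak comparison principle]
Let $f_1,f_2\in L^\infty(\Omega)$, $f_1\leq f_2$, and
\[
  -\operatorname{div}\ba(x,\nabla u_1)\leq f_1\,u_1^{r-1},\qquad
  -\operatorname{div}\ba(x,\nabla u_2)\geq f_2\,u_2^{r-1}
  \quad\mbox{ in }\Omega .
\]
If $u_2$ is nodeless and $f_2>0$ on a subset of $\Omega_+$ of positive
measure, then $u_1\leq u_2$ a.e.\ in $\Omega$.
\end{theorem}

\begin{proof}
Put $w=\max\{u_1,u_2\}\in P$, $\phi_1=(w^r-u_2^r)/w^{r-1}$, and
$\phi_2=(w^r-u_2^r)/u_2^{r-1}$. By Remark~\ref{rem:DS}, $\phi_1$ and
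$\phi_2$ are nonnegative test functions. They vanish, together with their
gradients, a.e.\ in $\{u_1\leq u_2\}$. Almost everywhere else, $w=u_1$ and
$\nabla w=\nabla u_1$. So \eqref{e:DS} for the pair $(w,u_2)$ gives
\[
  0\leq\int_\Omega\bigl[\ba(x,\nabla u_1)\cdot\nabla\phi_1
     -\ba(x,\nabla u_2)\cdot\nabla\phi_2\bigr]\dx
  \leq\int_\Omega(f_1-f_2)(w^r-u_2^r)\dx\leq0 ,
\]
and therefore $u_2\sim w$. If $\nabla u_2$ vanished a.e.\ in the open set
$\Omega_+$, the inequality for $u_2$ and $\ba(x,0)=0$ would give
$f_2\leq0$ a.e.\ there, contrary to the hypothesis.
Corollary~\ref{cor:eq}(b), applied to the pair $(u_2,w)$, yields $w=u_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
W.~Allegretto and Y.~X.~Huang,
\emph{A Picone's identity for the $p$-Laplacian and applications},
Nonlinear Anal. {\bf 32} (1998), 819--830.

\bibitem{AGW}
R.~Arora, J.~Giacomoni, and G.~Warnault,
\emph{A Picone identity for variable exponent operators and applications},
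Adv. Nonlinear Anal. {\bf 9} (2020), 327--360; arXiv:1810.11616.

\bibitem{BT}
V.~Bobkov and M.~Tanaka,
\emph{Generalized Picone inequalities and their applications to
$(p,q)$-Laplace equations}, arXiv:2004.02928.

\bibitem{BF}
L.~Brasco and G.~Franzina,
\emph{Convexity properties of Dirichlet integrals and Picone-type
inequalities}, Kodai Math. J. {\bf 37} (2014), 769--799; arXiv:1403.0280.

\bibitem{BPZ}
L.~Brasco, F.~Prinari, and A.~C.~Zagati,
\emph{A comparison principle for the Lane--Emden equation and applications
to geometric estimates}, arXiv:2111.09603.

\bibitem{BO}
H.~Br\'ezis and L.~Oswald,
\emph{Remarks on sublinear elliptic equations},
Nonlinear Anal. {\bf 10} (1986), 55--64.

\bibitem{DS}
J.~I.~D\'{\i}az and J.~E.~Saa,
\emph{Existence et unicit\'e de solutions positives pour certaines
\'equations elliptiques quasilin\'eaires},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987), 521--524.

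\bibitem{DHHR}
L.~Diening, P.~Harjulehto, P.~H\"ast\"o, and M.~R\r{u}\v{z}i\v{c}ka,
\emph{Lebesgue and Sobolev Spaces with Variable Exponents},
Lecture Notes in Math. {\bf 2017}, Springer, 2011.

\bibitem{Mo}
S.~Mosconi,
\emph{A non-smooth Brezis--Oswald uniqueness result}, arXiv:2212.07353.

\bibitem{TG}
P.~Tak\'a\v{c} and J.~Giacomoni,
\emph{A $p(x)$-Laplacian extension of the D\'{\i}az--Saa inequality and
some applications}, arXiv:1711.04286.
(Statement numbers refer to the preprint.)

\end{thebibliography}

\end{document}
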